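# Pure $BF$ Theory and the Alexander–Conway Polynomial: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unframed knot invariants of three-dimensional pure $BF$ theory are computed by a single Gaussian integral. This gives a short proof of Cattaneo's theorem that, for $SU(2)$, they are equivalent to the coefficients of the Alexander–Conway polynomial. The Melvin–Morton–Rozansky theorem is not assumed, and follows from the same integral. The explicit formula accompanying Cattaneo's theorem is proved for the limit of cabled Wilson loops and corrected for the pure theory.

## 1 Introduction

In [1], Cattaneo showed that the v.e.v.'s (*vacuum expectation values*) of the pure $BF$ theory based on $SU(2)$ carry, for a knot in the standard framing, exactly the information in its Alexander–Conway polynomial $\Delta$. Our purpose is to give a short proof of this theorem, covering all observables and all representations.

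The argument of [1] has three stages. A formal deformation argument removes the holonomy of $A$ from the observables. A generating function for cabled Wilson loops connects the pure theory to the colored Jones function. The Melvin–Morton–Rozansky (MMR) theorem [2, 3, 4] then brings in $\Delta$.

A simpler proof, valid for all gauge groups, was found by Naot [5], and it is the closest to ours. He treats the pure theory as a Chern–Simons theory with inhomogeneous gauge group. He expands it in directed trivalent diagrams modulo the STU and IHX relations, and uses the structure theory of primitive diagrams to reduce to wheels, which are then matched with $\Delta$. Wheels also underlie the short proofs of MMR by Vaintrob [6] and Chmutov [7, Sec. 14.1], and the related work [8].

We keep Naot's starting point, but need no trivalent diagrams, primitives or wheels. In the standard framing, the color factor of a chord diagram is obtained by writing $e^{x_i}$ and $e^{-x_i}$ at the ends of the $i$th chord, multiplying, and applying one Laplacian per chord. The logarithm of this product has no linear term. A count of derivatives then removes the holonomy of $A$ and shows that only the quadratic term contributes. What remains is a Gaussian integral, and its determinant is the weight system of $\Delta$.

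We have not seen this argument elsewhere. The intersection matrix, its determinant and the use of products of weight systems come from Bar-Natan and Garoufalidis [4], and the skein computation from Le and Murakami [9]. We reprove what we need from them, so that our only input from knot theory, besides the definition of $\Delta$, is the Kontsevich integral with its basic properties.

Two points about the statement should be made at once. First, as in [5], the functional integral is defined by its perturbative series. Second, [1] identifies the generating function of the pure theory with a limit of cabled Wilson loops, and the two turn out to differ. We compute both. The formula of [1] is correct for the limit, while the pure theory involves $\Delta^{-2}$ in place of $\Delta^{-1}$. The theorem holds for both.

Sec. 2 defines the v.e.v.'s. The proof occupies Secs. 3–5 and ends with Thm. 2. Sec. 6 treats the limit of cabled Wilson loops. The appendixes contain two checks on which the proof does not depend.

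## 2 The $BF$ Theories and Their Perturbative Series

Let $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$, let $\mathrm{Tr}$ be the trace in the fundamental representation, and let $C\subset S^3$ be a knot with a base point and the standard (zero) framing. The action is

$$S_{BF}=\frac1{2\pi}\int_{S^3}\mathrm{Tr}\Big(B\wedge F+\frac{\kappa^2}3\,B\wedge B\wedge B\Big),$$

and the *pure* theory is the case $\kappa=0$. Define $\gamma_0,\gamma_1$ by

$$\mathrm{Hol}(A+\epsilon B;C)=\gamma_0+\epsilon\gamma_1,\qquad \epsilon^2=0 .$$

An *observable* of the pure theory is a function $f(\gamma_0,\gamma_1)$ that is analytic near $\gamma_0=1$ and polynomial in $\gamma_1$. This includes the trace, in any representation, of any word in $\gamma_0^{\pm1}$ and $\gamma_1$. Generating functions of observables are understood order by order.

Consider the Chern–Simons action $\frac i{2h}\int(\mathcal A,\,d\mathcal A+\frac13[\mathcal A,\mathcal A])$ for a Lie algebra $\mathfrak l$ with a nondegenerate invariant symmetric form. Two cases concern us [5, 10]:

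- **(P)** The pure theory is the case $\mathfrak l=\mathfrak g\oplus\epsilon\mathfrak g$, with $(p+\epsilon q,\,p'+\epsilon q')=\mathrm{Tr}(pq'+qp')$, $\mathcal A=A+\epsilon B$ and $h=2\pi i$.
- **(K)** For $\kappa\ne0$, $S_{BF}$ is the sum of two such actions, for the fields $A\pm\kappa B$, with $\mathfrak l=\mathfrak g$, the trace form, and couplings $\pm h$, $h=4\pi i\kappa$. Functions of $\Gamma=\mathrm{Hol}(A+\kappa B;C)$ involve only the first.

In the holomorphic gauge the Feynman integrals are Kontsevich integrals [10]. (The covariant gauge gives the same pure theory; see App. A.)

### The Kontsevich integral

The framed Kontsevich integral $Z(L)=\sum_D Z_D(L)\,D$ is an isotopy invariant of framed oriented links. It is a series of chord diagrams modulo the four-term relations, with constant term $1$. A *weight system* is a function $u$ on chord diagrams that respects these relations. We write $|D|$ for the number of chords and

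$$Z[u]=\sum_D h^{|D|}Z_D\,u(D).$$

We use the following standard properties [11, 7].

- **(Z1)** Weight systems for knots form a commutative algebra under $(u*v)(D)=\sum_{T\subset D}u(T)\,v(D\setminus T)$, where $T$ runs over the sets of chords. One has $Z[u*v]=Z[u]\,Z[v]$.
- **(Z2)** $Z$ is multiplicative under split union. Changing the framing by $\pm1$ multiplies $Z$ by the exponential of $\pm\frac12$ an isolated chord. For a knot in the standard framing, the one-chord term vanishes.
- **(Z3)** For a blackboard-framed skein triple, $Z(L_\pm)$ and $Z(L_0)$ come from one series of diagrams outside the crossing, by inserting $\sigma e^{\pm t/2}$ and the identity, respectively. Here $\sigma$ exchanges the two strands and $t$ is a chord joining them.

Let $e_\mu$ be an orthonormal basis of $\mathfrak l$. Put $e_\mu$ at both ends of each chord of $D$, multiply along the knot, and sum over the indices. The result is the *color factor* $w(D)$, a weight system with values in the center of the enveloping algebra $\mathcal U(\mathfrak l)$ [7]. Elements of $\mathcal U(\mathfrak l)$ pair with functions $f$ of the holonomy by differentiation at the identity:

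$$(x_1\cdots x_k)f=\partial_{t_1}\cdots\partial_{t_k}f(e^{t_1x_1}\cdots e^{t_kx_k})\big|_{t=0}.$$

The v.e.v. is defined by Wick's theorem:

$$\langle f\rangle=\sum_D h^{|D|}Z_D(C)\;w(D)f. \tag{1}$$

We keep $h$ formal until Sec. 5, where the sum turns out to be finite in case (P).

## 3 The Alexander–Conway Polynomial

We normalize $\Delta(C;z)=1+a_2z^2+a_4z^4+\cdots$ by $\Delta(L_+)-\Delta(L_-)=z\,\Delta(L_0)$ and $\Delta(\bigcirc)=1$. Define the even power series

$$\Phi(h)=\frac{z}{h\,\Delta(C;z)},\qquad z=2\sinh\frac h2 .$$

Number the chords of a diagram $D$ on $C$. Its *intersection matrix* $I$ has $I_{ij}=-I_{ji}=1$ if, starting from the base point, the ends occur in the order $i,j,i,j$, and $I_{ij}=0$ if the chords do not cross. Put $\delta(D)=\det I$, with $\delta(\emptyset)=1$.

**Lemma 1** ([4, 9]). *$\delta$ is a weight system, and $Z[\delta]=1/\Phi(h)$.*

*Proof.* For a diagram on a link, let $b(D)$ be the number of circles left after oriented surgery along all chords. For a knot, $b(D)$ counts the boundary circles of an oriented disc with one band per chord, and $\pm I$ is the intersection form of this surface. That form is unimodular if $b(D)=1$ and degenerate otherwise. Since $\det I$ is a square, $\delta(D)$ is the coefficient of $N^1$ in $N^{b(D)}$.

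Now $N^{b(D)}$ is the weight system of the defining representation of $\mathfrak{gl}_N$, in which a chord acts as $\sigma$. Put $P=Z[N^b]$. Since $\sigma e^{h\sigma/2}-\sigma e^{-h\sigma/2}=z$, (Z3) gives

$$P(L_+)-P(L_-)=z\,P(L_0).$$

By (Z2), a change of framing multiplies $P$ by $e^{\pm Nh/2}$. The skein relation for the one-crossing unknot thus reads $2\sinh(Nh/2)\,P(\bigcirc)=z\,P(\bigcirc)^2$, so $P(\bigcirc)=2\sinh(Nh/2)/z$.

As $P$ is divisible by $N$, its coefficient of $N^1$ is independent of the framing. It obeys the skein relation and equals $h/z$ on the unknot. Hence it is $(h/z)\Delta$. ∎

## 4 The Holonomy of a Chord Diagram

Let $D$ have $n$ chords, and take variables $x_1,\dots,x_n\in\mathfrak l$. Write $e^{x_i}$ at the first end of the $i$th chord and $e^{-x_i}$ at the second, and let $g_D(x)$ be the product along the knot. Let $\nabla_i^2$ be the Laplacian in $x_i$. We claim that $w(D)$ may be replaced in (1) by $\bar w(D)$, where

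$$\bar w(D)f=\prod_{i=1}^n\Big(-\tfrac12\nabla_i^2\Big)f\big(g_D(x)\big)\Big|_{x=0}. \tag{2}$$

Indeed, the Casimir $c=\sum e_\mu^2$ is central, so for $R\in\mathcal U(\mathfrak l)$

$$-\tfrac12\nabla^2\big(e^xRe^{-x}\big)\big|_{x=0}=\sum_\mu e_\mu Re_\mu-cR .$$

Applying this to every chord gives $\bar w=w*u$ with $u(D)=(-c)^{|D|}$, which is the usual deframing of $w$. The weight system $u$ is the $*$-exponential of its one-chord part, so $Z[u]=1$ by (Z1) and (Z2). Hence $Z[\bar w]=Z[w]$, as claimed.

Next, the Baker–Campbell–Hausdorff formula gives

$$\log g_D(x)=\tfrac12\sum_{i,j}I_{ij}\,[x_i,x_j]+O(x^3). \tag{3}$$

The linear terms cancel. To find the coefficient of $[x_i,x_j]$, set the other variables to zero. The word becomes $e^{x_i}e^{x_j}e^{-x_i}e^{-x_j}$ if $I_{ij}=1$, and it becomes $1$ if the chords do not cross.

Write $U\in\mathfrak l$ for the logarithm of the holonomy.

**Theorem 1.** *If $f(U)$ is a homogeneous polynomial of degree $m$, diagrams with fewer than $m$ chords have $\bar w(D)f=0$. Let $\langle f\rangle^{\rm lead}$ be the term of order $h^m$ in $\langle f\rangle$. Then, for $\xi\in\mathfrak l$,*

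$$\sum_{m\ge0}\frac1{m!}\big\langle(\xi,U)^m\big\rangle^{\rm lead}=\prod_\alpha\Phi(\alpha h)^{1/2},$$

*where $\alpha$ runs over the eigenvalues of $\mathrm{ad}\,\xi$, with multiplicity.*

*Proof.* By (3), $f(\log g_D)$ vanishes to order $2m$, while (2) takes $2n$ derivatives. This proves the first claim. It also shows that for $n=m$ only the quadratic term of (3) contributes.

By invariance of the form, the quadratic term of $(\xi,\log g_D)$ is $-\frac12(x,Mx)$, where $M=I\otimes\mathrm{ad}\,\xi$ is a symmetric operator on $\mathfrak l^n$. The sum to be computed is therefore $Z[v]$, where

$$v(D)=\prod_{i=1}^n\Big(-\tfrac12\nabla_i^2\Big)\,e^{-(x,Mx)/2}\Big|_{x=0}.$$

This is the coefficient of $s_1\cdots s_n$ in

$$e^{-\sum_i s_i\nabla_i^2/2}\;e^{-(x,Mx)/2}\Big|_{x=0}=\det(1-sM)^{-1/2}=\prod_\alpha\det(1-\alpha sI)^{-1/2}, \tag{4}$$

where $s=\mathrm{diag}(s_1,\dots,s_n)$. The first equality is the Gaussian integral with variances $-s_i$. It holds for complex $M$ because its Taylor coefficients in $s$ are polynomials in $M$.

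Put $\delta_\alpha(D)=(-\alpha)^{|D|}\delta(D)$. The expansion in principal minors reads

$$\det(1-\alpha sI)=\sum_{T\subset D}\delta_\alpha(T)\prod_{i\in T}s_i .$$

Multiplying such sums and keeping the square-free monomials is exactly the product $*$. So (4) says that $v=\prod_\alpha\delta_\alpha^{-1/2}$ in the algebra of weight systems. (The powers are binomial series, finite on each diagram.) By Lemma 1, $Z[\delta_\alpha]=1/\Phi(\alpha h)$, and (Z1) finishes the proof. ∎

## 5 The Invariants of the Pure Theory

In case (P) write $U=X+\epsilon Y$. Then $\gamma_0=e^X$, while $\gamma_1$ is linear in $Y$ and equals $Y$ at $X=0$. Thus every observable is a power series in $X$ and a polynomial in $Y$.

Put $x_i=p_i+\epsilon q_i$ in (2). Each Laplacian $\nabla_i^2=2\,\partial_{p_i}\!\cdot\partial_{q_i}$ takes exactly one $q$-derivative. In $\log g_D$, the component $X$ does not depend on the $q$'s, and $Y$ is linear in them. So a monomial of degree $k$ in $X$ and $m$ in $Y$ receives contributions only from diagrams with exactly $m$ chords.

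By Thm. 1, these contributions vanish if $k>0$. Hence the series (1) is finite, and

$$\langle f(\gamma_0,\gamma_1)\rangle=\langle f(1,Y)\rangle. \tag{5}$$

If $k=0$, the v.e.v. equals its leading term. For $\xi\in\mathfrak g$ we have $(\xi,U)=\mathrm{Tr}\,\xi Y$, and each eigenvalue of $\mathrm{ad}\,\xi$ on $\mathfrak g$ occurs twice on $\mathfrak l$. If $\xi$ has eigenvalues $\pm\alpha/2$, those of $\mathrm{ad}_{\mathfrak g}\,\xi$ are $0,\pm\alpha$, and Thm. 1 gives

$$\big\langle e^{\mathrm{Tr}\,\xi Y}\big\rangle=\det{}_{\mathfrak g}\,\Phi(2\pi i\,\mathrm{ad}\,\xi)=\Phi(2\pi i\alpha)^2. \tag{6}$$

Formulas (5) and (6) compute every v.e.v. as a finite linear combination of the Taylor coefficients of $\Phi^2$, with weights independent of the knot.

Conversely, all these coefficients occur. Let $\pm y$ be the eigenvalues of $Y$. Averaging $\xi$ over conjugation by $SU(2)$ replaces $e^{\mathrm{Tr}\,\xi Y}$ by $\frac12\int_{-1}^1e^{\alpha y\tau}d\tau$, so

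$$\Big\langle\frac{\sinh\alpha y}{\alpha y}\Big\rangle=\Phi(2\pi i\alpha)^2. \tag{7}$$

The generating functions of [1] are $W_d(\lambda)=\langle\mathrm{Tr}_d\,e^{\lambda\gamma_1}\rangle$, with the trace taken in the $d$-dimensional irreducible representation. By (5), $\mathrm{Tr}_d\,e^{\lambda\gamma_1}$ may be replaced by $\sum_j\cosh j\lambda y$, where $j=1-d,\,3-d,\dots,d-1$. Since $\cosh\lambda y=\partial_\lambda(\sinh\lambda y/y)$, formula (7) yields

$$W_2(\lambda)=2\,\frac d{d\lambda}\Big[\lambda\,\Phi(2\pi i\lambda)^2\Big],\qquad W_d(\lambda)=\frac12\sum_jW_2(j\lambda). \tag{8}$$

Thus the coefficients of $W_2$ are nonzero multiples of those of $\Phi^2$.

Finally, $z=h+O(h^3)$, so the coefficients of $\Phi^2$ and of $\Delta^{-2}$ are related by an invertible triangular linear map. For $r=1,2$, the coefficient of $z^{2m}$ in $\Delta^{-r}$ is $-r\,a_{2m}$ plus a polynomial in $a_2,\dots,a_{2m-2}$. Hence the coefficients of $\Delta$, $\Delta^{-1}$ and $\Delta^{-2}$ generate the same algebra. We have proved the main theorem of [1]:

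**Theorem 2.** *The unframed knot invariants of the pure $SU(2)$ $BF$ theory generate the same algebra as the coefficients of the Alexander–Conway polynomial, or of its inverse. More precisely, the v.e.v. of every observable is a linear combination of coefficients of $W_2$. The coefficients of $W_2$ up to order $\lambda^{2m}$ and the invariants $a_2,\dots,a_{2m}$ are polynomial functions of each other.*

## 6 The Limit of Vanishing Cosmological Constant

In case (K), $U=\log\Gamma$ and $h=4\pi i\kappa$. By Thm. 1, the v.e.v. of any polynomial in $U/\kappa$ is a power series in $\kappa$, and

$$\lim_{\kappa\to0}\big\langle e^{\mathrm{Tr}\,\xi U/\kappa}\big\rangle=\Phi(4\pi i\alpha). \tag{9}$$

Here the limit is taken order by order in $\xi$. This is (6) with $U/\kappa$ in place of $Y$ and $\Phi(4\pi i\alpha)$ in place of $\Phi(2\pi i\alpha)^2$, so the rest of Sec. 5 applies with these substitutions.

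In particular, $(\Gamma-1)/\kappa=U/\kappa+O(\kappa)$ as a series in $U/\kappa$. The generating function for cabled Wilson loops of [1] therefore has the limit

$$\lim_{\kappa\to0}\big\langle\mathrm{Tr}\,e^{\lambda(\Gamma-1)/\kappa}\big\rangle
=2\,\frac d{d\lambda}\big[\lambda\,\Phi(4\pi i\lambda)\big]
=2\sqrt{1+\frac{z^2}4}\;\frac d{dz}\,\frac z{\Delta(C;z)}, \tag{10}$$

with $z=2i\sin2\pi\lambda$. This is the formula stated in [1] for $W_2$. If one defines the pure theory by this limit, its invariants span the same vector space as the coefficients of $1/\Delta$, and Thm. 2 holds again.

MMR follows as well. The colored Jones function is $J_d=\langle\mathrm{Tr}_d\,\Gamma\rangle$ [11], and $\mathrm{Tr}_d\,\Gamma=\sinh d\theta/\sinh\theta$, where $\pm\theta$ are the eigenvalues of $U$. The analogue of (7) then gives $J_d/d\to\Phi(\hbar)$ as $h\to0$ with $dh=\hbar$ fixed.

It remains to explain why (8) and (10) differ. The variables $U_\pm=\log\mathrm{Hol}(A\pm\kappa B)$ belong to two independent theories. Cabled Wilson loops see $U_+/\kappa$. The pure theory sees the limit of $(U_+-U_-)/2\kappa$, whose generating function is a product of two copies of (9) at half the argument, in agreement with (6).

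In [1, App. C], the even part $\Gamma_0$ of $\Gamma$ is replaced by $1+O(\kappa^2)$, which discards $(\Gamma_0-1)/\kappa$. To leading order, this term is $(U_++U_-)/2\kappa$. By the same independence it has the same limiting moments as $Y$, so it cannot be discarded.

The square in (6) also agrees with the Ponzano–Regge model, where the knot observable is proportional to $\sin^2(\theta/2)/|A_C(e^{i\theta})|^2$, with $A_C$ the Alexander polynomial [12].

## 7 Conclusions

Formula (3) accounts for both the absence of $\gamma_0$ from the invariants and the appearance of a determinant. The group $SU(2)$ was used only in listing eigenvalues and in the average (7). Formula (5) and the first equality in (6) hold for every $\mathfrak g$ with a nondegenerate invariant symmetric form, so they also give Naot's extension [5] in closed form. We have not treated links, for which the logarithms of the holonomies acquire linear terms.

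## Appendix A: The Covariant Gauge

Take a representative of $C$ with zero Gauss self-linking integral. By [13], its covariant-gauge series is obtained from $Z(C)$ by replacing each chord with twice the anomaly. This is a series of two-legged diagrams of odd degrees, whose first term is the chord itself.

In case (P), a two-legged diagram of degree $n$ gives a tensor in $\mathfrak l\otimes\mathfrak l$ of weight $n$ under the rescaling of $\epsilon$. Such a tensor vanishes for $n\ge3$. The replacement therefore has no effect, and the two gauges give the same v.e.v.'s.

## Appendix B: A Check at Second Order

Since [1, Sec. 6] reports that (10) agrees with the pure theory at second order, we compare the two directly. Only the diagram with two crossed chords contributes, and for it $\log g_D=[x_1,x_2]+O(x^3)$. Let $Z_\times$ be its coefficient in $Z(C)$. For an orthonormal basis of $\mathfrak g$ one has $\sum_{\mu,\nu}\mathrm{Tr}\,[e_\mu,e_\nu]^2=-12$.

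In case (K), formula (2) gives

$$\lim_{\kappa\to0}\big\langle\mathrm{Tr}\,(U/\kappa)^2\big\rangle=-12\,(4\pi i)^2Z_\times=-48\,(2\pi i)^2Z_\times .$$

In case (P), $Y=[p_1,q_2]+[q_1,p_2]+\cdots$. Only the cross term of $\mathrm{Tr}\,Y^2$ survives in (2), so

$$\big\langle\mathrm{Tr}\,Y^2\big\rangle=-24\,(2\pi i)^2Z_\times .$$

With $Z_\times=a_2-\frac1{24}$ from Lemma 1, these values match (10) and (8), respectively. They differ by a factor of $2$.

## References

1. A. S. Cattaneo, *Cabled Wilson loops in BF theories*, arXiv:q-alg/9602015.
2. P. M. Melvin and H. R. Morton, *The coloured Jones function*, Commun. Math. Phys. **169** (1995), 501–520.
3. L. Rozansky, *A contribution of the trivial connection to the Jones polynomial and Witten's invariant of 3d manifolds, I*, Commun. Math. Phys. **175** (1996), 275–296.
4. D. Bar-Natan and S. Garoufalidis, *On the Melvin–Morton–Rozansky conjecture*, Invent. Math. **125** (1996), 103–133.
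5. G. Naot, *On Chern–Simons theory with an inhomogeneous gauge group and BF theory knot invariants*, arXiv:math/0310366.
6. A. Vaintrob, *Melvin–Morton conjecture and primitive Feynman diagrams*, arXiv:q-alg/9605028.
7. S. Chmutov, S. Duzhin and J. Mostovoy, *Introduction to Vassiliev Knot Invariants*, Cambridge University Press, 2012; arXiv:1103.5628.
8. D. Bar-Natan and Z. Dancso, *Finite type invariants of w-knotted objects I: w-knots and the Alexander polynomial*, arXiv:1405.1956.
9. T. T. Q. Le and J. Murakami, *Kontsevich's integral for the Homfly polynomial and relations between values of multiple zeta functions*, Topology Appl. **62** (1995), 193–206.
10. A. S. Cattaneo, P. Cotta-Ramusino, J. Fröhlich and M. Martellini, *Topological BF theories in 3 and 4 dimensions*, arXiv:hep-th/9505027.
11. T. T. Q. Le and J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. **102** (1996), 41–64.
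12. J. W. Barrett and I. Naish-Guzman, *The Ponzano–Regge model*, arXiv:0803.3319, Sec. 6.4.
13. C. Lescop, *About the uniqueness and the denominators of the Kontsevich integral*, arXiv:math/0004094, Sec. 1.
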